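\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\Dcc}{D^{\mathrm{cc}}}
\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}
\newcommand{\tOmega}{\widetilde{\Omega}}

\begin{document}

\title{A simple nearly quadratic separation between\\ communication (or query) complexity and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that deterministic communication complexity can be nearly quadratic in the logarithm of the partition number, a theorem of Kothari and of Ambainis and Kokainis. The proof also sharpens their bound from $(\log\chi)^{2-o(1)}$ to $\Omega(\log^2\chi/(\log\log\chi)^5)$. The same construction separates deterministic and randomized query complexity from subcube partition complexity by the power $2-o(1)$.

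Our function is a single \AND-\OR\ tree with annotated leaves, and it needs neither the cheat sheet lemmas nor any composition theorem. The partition is built by one induction on the tree, and the deterministic query lower bound is a one-paragraph adversary argument. We include a proof of the standard simulation theorem that transfers the separation to communication.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Deterministic communication complexity.}
Alice holds $x$, Bob holds $y$, and they want to learn the bit $F(x,y)$. Let $\Dcc(F)$ be the number of bits that the best deterministic protocol exchanges on its worst input. Let $\chi(F)$, the partition number, be the smallest number of rectangles that partition the domain of $F$ so that $F$ is constant on each. The transcripts of a protocol give such a partition \cite{Yao79}, and a partition can be turned into a protocol at quadratic cost \cite{AUY83}:
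\begin{equation}
\label{eq:AUY}
\log\chi(F)\le \Dcc(F)=O(\log^2\chi(F)).
\end{equation}
G\"o\"os, Pitassi, and Watson \cite{GPW15} found the first superlinear gap between the two measures, with exponent $1.5$. Kothari \cite{Kot15} and Ambainis and Kokainis \cite{AK15} (see also the joint version \cite{AKK16}) then obtained $\Dcc(F)\ge(\log\chi(F))^{2-o(1)}$. We give a simpler proof of their theorem, in a stronger form.

\begin{theorem}
\label{thm:cc}
There are total functions $F$, with $\chi(F)$ arbitrarily large, such that
\[
\Dcc(F)=\Omega\!\left(\frac{\log^2\chi(F)}{(\log\log\chi(F))^5}\right).
\]
In particular, $\Dcc(F)\ge(\log\chi(F))^{2-o(1)}$.
\end{theorem}

\paragraph{Deterministic query complexity.}
For $f:\B^M\to\B$, let $D(f)$ be the smallest depth of a decision tree for $f$. The subcube partition complexity $\UC(f)$ is the smallest $w$ such that $\B^M$ splits into disjoint subcubes, each fixing at most $w$ variables, on each of which $f$ is constant. Since $\UC(f)$ is at least the certificate complexity of $f$, the analogue of \eqref{eq:AUY} holds (see \cite{BdW02}):
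\begin{equation}
\label{eq:DUC}
\UC(f)\le D(f)\le \UC(f)^2.
\end{equation}
Savick\'y \cite{Sav02} separated these measures polynomially. The exponent was raised to $1.5$ in \cite{GPW15} and to $2-o(1)$ in \cite{Kot15,AK15}. Again we lose only a polylogarithmic factor.

\begin{theorem}
\label{thm:D}
There are total functions $f$, with $\UC(f)$ arbitrarily large, such that $D(f)=\Omega(\UC(f)^2/\log^4\UC(f))$.
\end{theorem}

\paragraph{Randomized query complexity.}
Let $R(f)$ be the worst-case number of queries needed by a randomized algorithm that errs with probability at most $1/3$ on every input. It was separated from $\UC(f)$ in \cite{KRS15}, then with exponent $1.5$ in \cite{GJPW15}, and with exponent $2-o(1)$ in \cite{Kot15}. Increasing the fan-in of our tree recovers the last of these results.

\begin{theorem}
\label{thm:R}
There are total functions $f$, with $\UC(f)$ arbitrarily large, such that $R(f)\ge \UC(f)^2/2^{O(\sqrt{\log\UC(f)})}=\UC(f)^{2-o(1)}$.
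\end{theorem}

Table~\ref{tab:known} compares these bounds with earlier ones; we have not found the bounds of Theorems~\ref{thm:cc} and~\ref{thm:D} in the literature. The more recent quadratic separations of \cite{BBG+21,Pab26} concern partitions of the $1$-inputs alone. There the $0$-inputs have no small cover, so those functions have large partition number. We do not treat the quantum separations of \cite{Kot15}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}\toprule
$\Dcc$ vs.\ $L=\log\chi$ & $D$ vs.\ $U=\UC$ & $R$ vs.\ $U=\UC$ & Reference\\ \midrule
$\tOmega(L^{1.5})$ & $\tOmega(U^{1.5})$ & $\tOmega(U^{1.5})$ & \cite{GPW15,GJPW15}\\
$L^{2-o(1)}$ & $U^{2-o(1)}$ & $U^{2-o(1)}$ & \cite{Kot15,AK15,AKK16}\\
$\Omega(L^2/\log^5L)$ & $\Omega(U^2/\log^4U)$ & $U^2/2^{O(\sqrt{\log U})}$ & Theorems~\ref{thm:cc}--\ref{thm:R}\\ \bottomrule
\end{tabular}
\caption{Separations from partitions. The upper bound is quadratic in each column, and $\tOmega$ suppresses polylogarithmic factors.}
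\label{tab:known}
\end{table}

\section{High-level overview}

\paragraph{Deterministic query complexity.}
The binary \AND-\OR\ tree with $2^{2k+1}$ leaves has certificates of size $O(2^k)$, although a decision tree must read every leaf. These certificates overlap, because an \OR\ gate may have several true children. To remove the overlap, we let every leaf carry a suggestion for how to certify that subtrees are false. We then run a tournament up the tree. A leaf survives an \OR\ gate only if its suggestion shows that the competing child is false.

The suggested certificates are ordinary certificates for the plain formula, so checking them adds to the cost and does not multiply it. As a result, the partition is wider than the ordinary certificates only by a factor $O(k^2)$. The suggestions are of no use to an algorithm, because an adversary can make each one describe only a subtree that has already been read in full.

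\paragraph{Randomized query complexity.}
We use the same hard inputs, with the adversary's choices made at random. This loses a factor of $2$ per level, which is negligible when the fan-in is large.

\paragraph{Deterministic communication complexity.}
As in the earlier proofs, we compose with the index gadget and apply the simulation theorem of Raz and McKenzie \cite{RM99}, in the form given in \cite{GPW15}. This step is not new. We prove it in Section~\ref{sec:cc} so that nothing is left in a black box.

\paragraph{Relation to earlier constructions.}
The proofs in \cite{Kot15,AK15} iterate the map $f\mapsto\AND\circ(\OR\circ f)_{\mathrm{CS}}$, where CS is the cheat sheet construction of \cite{ABK16}. They follow $C_0$, $C_1$, $\UC_0$, $\UC_1$, the query complexity, and the input length through the stages. Their lower bounds rest on separate theorems about composition and about cheat sheets, and every stage costs logarithmic factors. We keep their alternation of \AND\ and \OR, and their rule that only the first failing child of an \AND\ gate needs an expensive certificate. The stages, the addressed arrays, and the auxiliary theorems are no longer needed.

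Hiding pointers in the cell that is queried last is the idea behind the pointer function of \cite{GPW15}. Pointers were used recursively in \cite{Goo15}, and were hidden at random positions in \cite{ABB+17}. Without their annotations, our hard inputs are the familiar ones for game trees \cite{SW86}.

\section{Preliminaries}

Logarithms are base $2$. The output of a protocol is determined by its transcript. A set $S\subseteq\B^M$ has \emph{width at most $w$} if it is a disjoint union of subcubes that each fix at most $w$ variables. Thus $\UC(f)$ is the larger of the widths of $f^{-1}(0)$ and $f^{-1}(1)$. We use three immediate facts.
\begin{itemize}[noitemsep]
\item A disjoint union of sets of width at most $w$ has width at most $w$.
\item The intersection of sets of widths at most $w$ and $w'$ has width at most $w+w'$.
\item If $w$ adaptive queries decide membership in $S$, then $S$ and its complement have width at most $w$.
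\end{itemize}
By splitting subcubes, we may assume that an optimal partition for $f$ consists of $2^{\UC(f)}$ subcubes, each fixing exactly $\UC(f)$ variables.

\section{The annotated tree}
\label{sec:tree}

Let $n\ge2$ be a power of two, let $k\ge0$, and put $d=2k+1$. Take the complete $n$-ary tree of height $d$. Its leaves have height $0$, nodes of odd height are \AND\ gates, and the remaining nodes are \OR\ gates. The input consists of one \emph{record} for each leaf $\ell$, containing
\begin{itemize}[noitemsep]
\item a bit $b_\ell$;
\item a \emph{rank}, which is a nonnegative integer written with $d$ bits;
\item a \emph{strategy} $s_\ell$, which names one child of every \AND\ gate, using $\log n$ bits per gate.
\end{itemize}
Call a node \emph{true} or \emph{false} according to its value when the formula is evaluated on the bits $b_\ell$.

To test whether a leaf $\ell$ \emph{refutes} a node $v$, walk down from $v$, going to all children at an \OR\ gate and to the child named by $s_\ell$ at an \AND\ gate. We say that $\ell$ refutes $v$ if every leaf reached has bit $0$. A refuted node is false.

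\begin{definition}
\label{def:f}
A node may have a \emph{champion}, which is a leaf in its subtree.
\begin{itemize}[noitemsep]
\item A leaf is its own champion if its bit is $1$, and has no champion otherwise.
\item An \AND\ gate has a champion if and only if all its children do. It is the one of largest rank among their champions, with ties going to the left.
\item An \OR\ gate has champion $\ell$ if and only if $\ell$ is the champion of one child and refutes all the other children.
\end{itemize}
The total Boolean function $f_{n,k}$ equals $1$ if and only if the root has a champion.
\end{definition}

By induction, a node with a champion is true, and so cannot be refuted. Hence an \OR\ gate has a champion only if exactly one of its children does, and champions are unique.

\begin{lemma}[The partition]
\label{lem:upper}
$\UC(f_{n,k})\le 10(k+1)^2n^{k+1}\log n$.
\end{lemma}

\begin{proof}
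Each node $v$ divides the inputs into \emph{outcomes}. For each pair $(\ell,r)$ there is a \emph{positive} outcome, ``the champion of $v$ is $\ell$ and has rank $r$'', and there is one \emph{negative} outcome, ``$v$ has no champion''. Among nodes of height $h$, let $a_h$ be the largest width of a positive outcome and $u_h$ the largest width of any outcome. Then $a_0,u_0\le d+1$ and $\UC(f_{n,k})\le u_d$.

Consider an \AND\ gate of height $2j+1$. A positive outcome is a disjoint union of intersections of $n$ positive outcomes, one for each child. Split the negative outcome according to the first child with no champion and the positive outcomes of the children before it. This gives
\begin{equation}
\label{eq:and}
a_{2j+1}\le n\,a_{2j},\qquad u_{2j+1}\le u_{2j}+n\,a_{2j}.
\end{equation}

Now consider an \OR\ gate of height $2j$. Testing whether a given leaf refutes all children but one visits at most $n+\dots+n^j\le2n^j$ \AND\ gates and at most $n^j$ leaves, so it takes at most $3n^j\log n$ queries. The positive outcome $(\ell,r)$ is the outcome $(\ell,r)$ of the child containing $\ell$, intersected with the event that $\ell$ passes this test. For the negative outcome, split the inputs according to the outcomes of all $n$ children. A piece in which exactly one child has a champion is intersected with the event that this champion fails the test. Every other piece is negative already. This gives
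\begin{equation}
\label{eq:or}
a_{2j}\le a_{2j-1}+3n^j\log n,\qquad u_{2j}\le n\,u_{2j-1}+3n^j\log n.
\end{equation}

Put $K=5(k+1)\log n$. The inequalities on the left yield $a_{2j}\le(d+1+3j\log n)n^j\le Kn^j$ for $0\le j\le k$. Those on the right then yield $u_1\le2Kn$ and $u_{2j+1}\le n\,u_{2j-1}+2Kn^{j+1}$. Therefore $u_d\le2(k+1)Kn^{k+1}$.
\end{proof}

Both query lower bounds use the following inputs. Let $\pi$ choose one child of every gate, called its \emph{heir}, and let $\sigma\in\B$. Write $\lambda(v)$ for the leaf reached from the node $v$ by following heirs. The \emph{top} of a leaf $\ell$ is the highest node $v$ with $\lambda(v)=\ell$. In the input $z(\pi,\sigma)$, a leaf with top $v$ has this record:
\begin{itemize}[noitemsep]
\item its bit is $1$ if the parent of $v$ is an \AND\ gate, $0$ if it is an \OR\ gate, and $\sigma$ if $v$ is the root;
\item its rank is the height of $v$;
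\item its strategy names the heir at each \AND\ gate in the subtree of $v$, and the first child elsewhere.
\end{itemize}
So a record depends only on the top $v$ and the heirs chosen within the subtree of $v$, except that the record of $\lambda(\mathrm{root})$ also contains $\sigma$.

\begin{lemma}[Hard inputs]
\label{lem:hard}
$f_{n,k}(z(\pi,\sigma))=\sigma$.
\end{lemma}

\begin{proof}
By induction on height, every node $v$ has value $b_{\lambda(v)}$. Indeed, a child $w$ that is not an heir is the top of $\lambda(w)$, so it is true under an \AND\ gate and false under an \OR\ gate. Each gate therefore takes the value of its heir. In particular the root has value $\sigma$, and it has no champion if $\sigma=0$.

It remains to show, again by induction, that every true node $v$ has champion $\lambda(v)$. This is clear for leaves. If $v$ is an \AND\ gate of height $h$, all its children are true. The champion $\lambda(v)$ of its heir has rank at least $h$, while the other children's champions have rank $h-1$. If $v$ is an \OR\ gate, its heir is true, with champion $\lambda(v)$, and its other children are false. The strategy of $\lambda(v)$ names the heirs below $v$. Since all children of a false \OR\ gate are false, and so is the heir of a false \AND\ gate, $\lambda(v)$ refutes these other children.
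\end{proof}

\section{Query complexity vs.\ subcube partitions}
\label{sec:query}

Theorems~\ref{thm:D} and~\ref{thm:R} follow from the next statement. For fixed $k$ it also recovers the bounds $R=\tOmega(n^{2k+1})$ and $\UC=\widetilde O(n^{k+1})$ of \cite[Section~5]{Kot15}. The bound on $R$ is not needed for Theorem~\ref{thm:cc}.

\begin{theorem}
\label{thm:main}
For every $k\ge0$ and every power of two $n\ge2$, the function $f=f_{n,k}$ satisfies
\[
\UC(f)\le10(k+1)^2n^{k+1}\log n,\qquad D(f)\ge n^{2k+1},\qquad R(f)\ge\tfrac13(n/2)^{2k+1}.
\]
\end{theorem}

\begin{proof}
The first bound is Lemma~\ref{lem:upper}. For the others, say that an algorithm \emph{touches} a leaf when it first queries a bit of that leaf's record. We reveal the whole record at that moment and count only the leaves touched.

\medskip\noindent\emph{Deterministic algorithms.}
Call a node complete once all leaves in its subtree have been touched. When a gate becomes complete, the adversary chooses as its heir the child that was completed last. So when a leaf is touched, its top is the highest node that has just become complete, and all heirs in that subtree are known. Unless this is the last of the $n^d$ leaves, the adversary can reveal its record without choosing $\sigma$. If the algorithm stops before touching every leaf, finish defining $\pi$ by touching the remaining leaves in any order. Both $z(\pi,0)$ and $z(\pi,1)$ agree with all the answers given, so by Lemma~\ref{lem:hard} the algorithm errs on one of them.

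\medskip\noindent\emph{Randomized algorithms.}
Choose the heirs independently and uniformly, and run an algorithm with error at most $1/3$ on $z(\pi,1)$. Say that it \emph{discovers} a node $v$ if it touches $\lambda(v)$ without having earlier touched $\lambda(u)$ for any proper ancestor $u$ of $v$. Let $p(v)$ be the probability of this event. The inputs $z(\pi,0)$ and $z(\pi,1)$ differ only at $\lambda(\mathrm{root})$, so Lemma~\ref{lem:hard} gives $p(\mathrm{root})\ge1/3$. We claim that every gate $v$, with children $w_1,\dots,w_n$, satisfies
\begin{equation}
\label{eq:claim}
p(w_1)+\dots+p(w_n)\ge\frac n2\,p(v).
\end{equation}
Summing this level by level shows that the expected number of discovered leaves is at least $\frac13(n/2)^d$. Discovered leaves are touched, so the bound on $R(f)$ follows.

To prove \eqref{eq:claim}, fix the algorithm's coins and all heirs except that of $v$. The leaves $\ell_i=\lambda(w_i)$ are now fixed, and $\lambda(v)$ is uniform among them. Also fixed is the set $S$ of leaves outside the subtree of $v$ that equal $\lambda(u)$ for an ancestor $u$ of $v$; every other ancestor has $\lambda(u)=\lambda(v)$. A leaf outside $S\cup\{\ell_1,\dots,\ell_n\}$ has a fixed top whose subtree does not contain $v$, so its record is fixed. Whenever $\ell_i\ne\lambda(v)$, the top of $\ell_i$ is $w_i$, and its record is a fixed string $\rho_i$.

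Consider a trial run in which each $\ell_i$ is answered with $\rho_i$, cut off when the algorithm halts or is about to touch $S$. Suppose that it touches $q$ of the leaves $\ell_i$. Up to the cutoff, the real run agrees with the trial run until it touches $\lambda(v)$. If $\lambda(v)$ is the $j$th of these $q$ leaves, then $v$ and $j$ of its children are discovered. If $\lambda(v)$ is not among them, then $q$ children are discovered and $v$ is not. So $v$ is discovered with probability $q/n$, while the expected number of discovered children is
\[
\frac{(1+\dots+q)+(n-q)q}{n}\ge\frac q2.
\]
Averaging over the choices we fixed proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $f=f_{2,k}$ we have $D(f)\ge4^k$ and $\UC(f)=O(k^22^k)$, so $D(f)=\Omega(\UC(f)^2/k^4)$. By \eqref{eq:DUC}, $k\le\log\UC(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
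For $f=f_{2^k,k}$ we have $R(f)\ge2^{2k^2-O(k)}$ and $\UC(f)\le2^{k^2+O(k)}$, so $R(f)\ge\UC(f)^2/2^{O(k)}$. Since $R(f)\le D(f)\le\UC(f)^2$, we have $k=O(\sqrt{\log\UC(f)})$.
\end{proof}

\section{Deterministic communication vs.\ partition number}
\label{sec:cc}

The following lemma is the simulation theorem of \cite{RM99,GPW15}, with convenient parameters. The proof is a compressed version of their thickness argument. A reader who knows the theorem can skip to the end of the section.

\begin{lemma}[Simulation]
\label{lem:lift}
Let $f:\B^M\to\B$ with $M\ge32$, and let $m=M^4$. Give Alice $x\in[m]^M$ and Bob $y\in(\B^m)^M$, and let $F(x,y)=f(y_1(x_1),\dots,y_M(x_M))$, where $y_i(j)$ is the $j$th bit of $y_i$. Then
\[
\log\chi(F)\le\UC(f)\log(2m)\qquad\text{and}\qquad\Dcc(F)\ge\tfrac12D(f)\log(M/4).
\]
\end{lemma}

\begin{proof}
Partition $\B^M$ into $2^{\UC(f)}$ monochromatic subcubes, each fixing exactly $\UC(f)$ variables. Choose a subcube, and a value of $x_i$ for each variable $i$ that it fixes. The pairs $(x,y)$ that have these values and map into the subcube form a monochromatic rectangle. These $(2m)^{\UC(f)}$ rectangles partition the domain of $F$.

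For the second bound, take a protocol of cost $c$. As $D(f)\le M$, we may assume that $c\le M\log M$. We describe a query algorithm for $f$ on input $z$. It maintains a node of the protocol, the set $I$ of unqueried indices, and a nonempty rectangle $X\times Y$ of inputs that reach the node and satisfy $y_i(x_i)=z_i$ for all $i\notin I$. Let $A\subseteq[m]^I$ and $B\subseteq(\B^m)^I$ be the projections of $X$ and $Y$, and let $\alpha$ and $\beta$ be their densities in these spaces.

For $i\in I$, an \emph{$i$-line} is a maximal subset of $A$ whose points agree outside coordinate $i$. Let $L_i$ be the number of $i$-lines. We keep $A$ \emph{thick}, meaning that every line has at least $t=M^2$ points. We start at the root of the protocol with all inputs, so $A$ is thick and $\alpha=\beta=1$. There are two kinds of steps. Each divides $\beta$ by at most $2$, and there are at most $c+M$ steps in all, so $\beta\ge2^{-c-M}$ throughout.

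\medskip\noindent\emph{Query step, available for any $i\in I$.}
Query $z_i$. Call $w\in\B^m$ good if every $i$-line contains a point $a$ with $w(a_i)=z_i$. By thickness and a union bound, the fraction of strings that are not good is at most
\[
m^M2^{-t}\le2^{-c-M-1}\le\beta/2,
\]
where we used $5M\log M+M+1\le M^2$. Hence at least half of $B$ has a good $i$th coordinate. By averaging, there is a good $w$ for which the points of $B$ with $i$th coordinate $w$ have density at least $\beta/2$ in the remaining coordinates. Restrict $Y$ to $y_i=w$, restrict $X$ to $w(x_i)=z_i$, and remove $i$ from $I$. Because $w$ is good, the new $A$ is the entire projection of the old one. It is thick, since for $j\ne i$ every old $j$-line projects injectively into a new $j$-line. It has $L_i$ points, so $\alpha$ is multiplied by $mL_i/|A|$.

\medskip\noindent\emph{Message step, available if $L_i\le|A|/(4Mt)$ for all $i\in I$.}
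The next bit of the protocol splits the speaker's set, $X$ or $Y$, in two. Keep the part with the larger projection and move to the corresponding child. If Alice spoke, restore thickness by repeatedly deleting the remaining points of any line that has fewer than $t$ points left, along with their preimages in $X$. Each line is emptied at most once, so this deletes at most $t\sum_iL_i\le|A|/4$ points. At least a quarter of the old $A$ survives, and $\alpha$ is divided by at most $4$.

\medskip
Until it reaches a leaf of the protocol, the algorithm takes a message step whenever one is available. Otherwise it takes a query step at some $i$ with $L_i>|A|/(4Mt)$, which multiplies $\alpha$ by more than $m/(4Mt)=M/4$. If it makes $q$ queries, then $(M/4)^q4^{-c}\le\alpha\le1$, so $q\log(M/4)\le2c$.

At the leaf it outputs the protocol's answer. To see that this is correct, imagine continuing with query steps until $I$ is empty. This produces a pair $(x,y)$ that reaches the same leaf and has $y_i(x_i)=z_i$ for all $i$. The answer is therefore $F(x,y)=f(z)$.
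\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Take $f=f_{2,k}$ with $k\ge2$. Its input length satisfies $2^d\le M\le2^d(1+d+2^d)$, so $M\ge32$ and $\log M=\Theta(k)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:lift} give
\[
\Dcc(F)=\Omega(k4^k)\qquad\text{and}\qquad\log\chi(F)=O(k^32^k).
\]
Thus $\Dcc(F)=\Omega(\log^2\chi(F)/k^5)$, and $k=O(\log\log\chi(F))$ by \eqref{eq:AUY}.
\end{proof}

\begin{thebibliography}{GJPW15}
\small

\bibitem[ABB+17]{ABB+17}
A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and J.~Smotrovs.
Separations in query complexity based on pointer functions.
\emph{Journal of the ACM}, 64(5):32, 2017.

\bibitem[ABK16]{ABK16}
S.~Aaronson, S.~Ben-David, and R.~Kothari.
Separations in query complexity using cheat sheets.
In \emph{STOC}, 2016. arXiv:1511.01937.

\bibitem[AK15]{AK15}
A.~Ambainis and M.~Kokainis.
Almost quadratic gap between partition complexity and query/communication complexity.
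arXiv:1512.00661, 2015.

\bibitem[AKK16]{AKK16}
A.~Ambainis, M.~Kokainis, and R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
In \emph{CCC}, LIPIcs 50, pages 4:1--4:14, 2016.

\bibitem[AUY83]{AUY83}
A.~V. Aho, J.~D. Ullman, and M.~Yannakakis.
On notions of information transfer in VLSI circuits.
In \emph{STOC}, 1983.

\bibitem[BBG+21]{BBG+21}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour.
In \emph{FOCS}, 2021.

\bibitem[BdW02]{BdW02}
H.~Buhrman and R.~de~Wolf.
Complexity measures and decision tree complexity: a survey.
\emph{Theoretical Computer Science}, 288(1):21--43, 2002.

\bibitem[GJPW15]{GJPW15}
M.~G\"o\"os, T.~S. Jayram, T.~Pitassi, and T.~Watson.
Randomized communication vs.\ partition number.
ECCC, 2015. Also in \emph{ICALP}, 2017.

\bibitem[G\"o\"o15]{Goo15}
M.~G\"o\"os.
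Lower bounds for clique vs.\ independent set.
In \emph{FOCS}, 2015.

\bibitem[GPW15]{GPW15}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number.
In \emph{FOCS}, 2015. Journal version in \emph{SIAM Journal on Computing}, 47(6):2435--2450, 2018.

\bibitem[Kot15]{Kot15}
R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
arXiv:1512.01210, 2015.

\bibitem[KRS15]{KRS15}
R.~Kothari, D.~Racicot-Desloges, and M.~Santha.
Separating decision tree complexity from subcube partition complexity.
In \emph{APPROX/RANDOM}, pages 915--930, 2015.

\bibitem[Pab26]{Pab26}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3):403--435, 1999.

\bibitem[Sav02]{Sav02}
P.~Savick\'y.
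On determinism versus unambiguous nondeterminism for decision trees.
ECCC TR02-009, 2002.

\bibitem[SW86]{SW86}
M.~Saks and A.~Wigderson.
Probabilistic Boolean decision trees and the complexity of evaluating game trees.
In \emph{FOCS}, pages 29--38, 1986.

\bibitem[Yao79]{Yao79}
A.~C. Yao.
Some complexity questions related to distributive computing.
In \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
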